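\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{{\mathbb{R}}}
\def\Z{{\mathbb{Z}}}
\def\one{{\mathbf{1}}}

\begin{document}
\title[TSI versus abelian classification]{On equivalence relations classifiable by TSI Polish groups but not by abelian Polish groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E(G)$ be the equivalence relation on $G^\omega$ which identifies $x$ and $y$ when $x(n)y(n)^{-1}$ converges in the Polish group $G$.

We prove Rigid theorems for Borel reductions of $E(G)$ to arbitrary actions of nilpotent or solvable TSI Polish groups. In particular, $E(G)$ is classifiable by an abelian Polish group iff every identity neighborhood of $G$ contains the subgroup $[U,G]$ for some identity neighborhood $U$. Both nilpotency class and derived length give strict hierarchies of classification strength among TSI Polish groups.

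Consequently, TSI Polish groups classify strictly more equivalence relations than abelian Polish groups do, which settles a problem stated by Allison. An example is the relation ``$x-y$ converges or $x+y$ converges'' on $\R^\omega$.
\end{abstract}

\maketitle

\section{Introduction}

Borel reducibility compares classification problems by asking whether the classes of one can serve as complete invariants for another. For equivalence relations $E$ and $F$ on Polish spaces $X$ and $Y$, we write $E\leq_BF$ when some Borel map $\theta:X\to Y$ satisfies
$$xEx'\iff\theta(x)F\theta(x')\qquad(x,x'\in X).$$
We call $E$ {\it classifiable by} a Polish group $H$ if $E\leq_BE^Y_H$, where $E^Y_H$ is the orbit equivalence relation of some continuous action of $H$ on a Polish space $Y$. Our general reference is~\cite{gao}.

A Polish group is {\it TSI} if its topology comes from a two-sided invariant metric, and {\it CLI} if it comes from a complete left-invariant metric. Abelian Polish groups are TSI, and TSI Polish groups are CLI. Allison and Panagiotopoulos~\cite{AP} proved that CLI groups classify strictly more equivalence relations than TSI groups. Whether TSI groups classify more than abelian groups is stated as an open problem by Allison~\cite[Section 5]{All}.

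Countable Borel equivalence relations cannot separate these two classes. Allison~\cite{All} showed that the treeable ones are classifiable by $\ell_1$. Frisch and Shinko announced that all of them are classifiable by abelian Polish groups (see~\cite[Section 1]{Wang}), and Wang~\cite{Wang} proved that even $E_\infty^\omega$, the countable power of the universal one, is Borel reducible to $\R^\omega/c_0$.

We separate the two classes by means of the relations introduced by Ding and Zheng~\cite{DZ}. For a Polish group $G$ and $x,y\in G^\omega$, put
$$xE(G)y\iff\big(x(n)y(n)^{-1}\big)_{n}\mbox{ converges in }G.$$
This is the orbit equivalence relation of the Polish group $c(G)$ of convergent sequences, which is TSI whenever $G$ is~\cite[Section 3]{DZ}.

The known Rigid theorems recover a homomorphism from a reduction $E(G)\leq_BE(H)$. Write $G_0$ for the identity component of $G$, and suppose that $G,H$ are TSI and $H$ is pro-Lie. Ding and Zheng~\cite{DZtsi} obtained a continuous homomorphism $G_0\to H$ with non-archimedean kernel. When $G_0$ is open, Zheng~\cite{Zheng} showed that such a homomorphism can be chosen to respect conjugation by $G$, up to pointwise limits. These theorems concern one particular action of $c(H)$, and their proofs need $H$ to be built from groups without small subgroups. For the problem above we must handle all actions of all abelian Polish groups.

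Let $[a,b]=aba^{-1}b^{-1}$ and $[a_0,\dots,a_k]=[[a_0,\dots,a_{k-1}],a_k]$. For $U\subseteq G$ and $k\geq1$, consider the subgroup
$$[U,{}_kG]=\big\langle[u,g_1,\dots,g_k]:u\in U,\ g_1,\dots,g_k\in G\big\rangle.$$
Here is our main theorem. Its case $k=1$ determines exactly when $E(G)$ is classifiable by an abelian Polish group.

\begin{theorem}[Rigid theorem for nilpotent TSI actions]\label{A}
For every Polish group $G$ and every $k\geq1$, the following are equivalent:
\begin{enumerate}
\item[(i)] $E(G)$ is classifiable by a nilpotent TSI Polish group of class at most $k$;
\item[(ii)] $G$ is TSI, and every identity neighborhood of $G$ contains $[U,{}_kG]$ for some identity neighborhood $U$;
\item[(iii)] $E(G)\leq_BE(H)$ for some nilpotent TSI Polish group $H$ of class at most $k$.
\end{enumerate}
\end{theorem}

For connected groups, the derived length can be recovered as well.

\begin{theorem}[Rigid theorem for solvable TSI actions]\label{B}
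Let $G$ be a connected Polish group and $k\geq1$. Then $E(G)$ is classifiable by a solvable TSI Polish group of derived length at most $k$ iff $G$ is itself TSI and solvable of derived length at most $k$.
\end{theorem}

It follows that nilpotency class and derived length both give strict hierarchies, and that no solvable TSI Polish group classifies $E({\rm SO}(3))$ (Corollary~\ref{hier}). For locally compact TSI groups $G$, the relation $E(G)$ is classifiable by an abelian Polish group iff $G_0$ is central, and by a solvable TSI Polish group iff $G_0$ is abelian (Corollary~\ref{lc}).

Abelian classifiability can already be lost in an extension of index $2$. For $x,y\in\R^\omega$, put
$$xE_\pm y\iff x-y\mbox{ converges or }x+y\mbox{ converges}.$$

\begin{theorem}\label{C}
The Borel equivalence relation $E_\pm$ is induced by a continuous action of a TSI Polish group which has an open abelian subgroup of index $2$. It is not classifiable by any abelian Polish group, nor by any nilpotent TSI Polish group.
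\end{theorem}

The starting point of the proofs is an idea of Zheng~\cite[Lemmas 3.4 and 3.5]{Zheng}. To detect conjugation, he evaluates a reduction on long repetitions of a word that mixes small elements with arbitrary ones, and compares the result with the sequence in which the small elements are deleted. His reductions are additive in the sense of Farah~\cite{farah}, as are those of~\cite{DZ,DZtsi}. We prove a substitute for additivity that holds for arbitrary TSI actions, with arbitrary stabilizers. We then make Zheng's comparison for several deletions at once, and combine the results using the commutator laws of the acting group. No homomorphism has to be constructed, so no assumption on small subgroups is needed.

Section 2 contains the positive reducibility results and an algebraic lemma. Section 3 analyzes reductions to TSI actions and proves Theorems~\ref{A}--\ref{C}.

\section{Preliminaries}

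We write $\gamma_i(G)$, $Z_i(G)$ and $G^{(i)}$ for the terms of the lower central, upper central and derived series of $G$ as an abstract group. Thus $\gamma_1(G)=G^{(0)}=G$ and $Z_0(G)=\{1\}$. We use the standard inclusions
$$[\gamma_i,\gamma_j]\subseteq\gamma_{i+j},\qquad[\gamma_i,Z_j]\subseteq Z_{j-i}\quad(j\geq i\mbox{ in the latter}),$$
see~\cite[5.1.11]{Rob}. An element $z$ belongs to $Z_k(G)$ iff $[z,g_1,\dots,g_k]=1$ for all $g_1,\dots,g_k\in G$.

A Polish group is TSI iff it has a base of conjugation-invariant identity neighborhoods, and every compatible two-sided invariant metric on it is complete (see~\cite[Chapter 2]{gao}). The class of TSI Polish groups is closed under countable products, closed subgroups and quotients by closed normal subgroups. Given a metric $d$ on $G$, we write $\|g\|=d(g,1)$. In this section $G$ is a TSI Polish group, and $d\leq1$ is compatible and two-sided invariant.

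The next definition, from~\cite{DZ}, makes sense for every Polish group. For $x\in G^\omega$ let $p_n(x)=x(0)\cdots x(n-1)$, with $p_0(x)=1$, and put
$$xE_*(G)y\iff\big(p_n(x)p_n(y)^{-1}\big)_n\mbox{ converges}.$$
The homeomorphism $x\mapsto(p_{n+1}(x))_n$ carries $E_*(G)$ onto $E(G)$. If $q_n=p_n(x)p_n(y)^{-1}$, then $q_{n+1}q_n^{-1}$ is conjugate to $x(n)y(n)^{-1}$. So $(q_n)$ is eventually constant when $x$ and $y$ eventually agree. Moreover, for every open normal subgroup $Z$ of $G$,
\begin{equation}\label{cosets}
xE_*(G)y\ \Longrightarrow\ x(n)Z=y(n)Z\mbox{ for all large }n.
\end{equation}

\begin{lemma}\label{quot}
Let $N_i$ $(i\in\omega)$ be closed normal subgroups of $G$ such that every identity neighborhood contains some $N_i$. Then $E(G)\leq_B\prod_iE(G/N_i)$.
\end{lemma}

\begin{proof}
The quotient metrics satisfy $d(g,g')\leq d(gN_i,g'N_i)+{\rm diam}(N_i)$. Hence a sequence in $G$ is Cauchy iff its image in every $G/N_i$ is Cauchy. The quotient maps therefore give a reduction.
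\end{proof}

\begin{lemma}\label{center}
Let $k\geq1$, and suppose that $Z=Z_k(G)$ is open. Then $E(G)\leq_BE(H)$ for some nilpotent TSI Polish group $H$ of class at most $k$.
\end{lemma}

\begin{proof}
We first recall a classical fact, due to P.~Hall: if $a_iZ=b_iZ$ for all $i\leq k$, then $[a_0,\dots,a_k]=[b_0,\dots,b_k]$. Indeed, modulo $Z_{k-i-1}(G)$, the group $Z_{k-i}(G)$ is central and $Z$ commutes with $\gamma_{i+1}(G)$. So induction on $i$ shows that $[a_0,\dots,a_i]$ and $[b_0,\dots,b_i]$ are congruent modulo $Z_{k-i}(G)$.

Let $Q=\{(a,b)\in G\times G:aZ=bZ\}$, a closed subgroup of $G\times G$, and let $M$ be the closure of $\gamma_{k+1}(Q)$. By Hall's fact, $M$ lies in the diagonal. Thus $(a,b)M\mapsto ab^{-1}$ is a well-defined continuous map from $Q/M$ to $G$. The Polish group $H=(Q/M)\times\Z$ is TSI and nilpotent of class at most $k$.

Let $\tau:G\to G$ select one point from each coset of $Z$, and let $\nu:G/Z\to\Z$ be an injection. Define a continuous map $\psi:G\to H$ by
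$$\psi(g)=\big((g,\tau(g))M,\ \nu(gZ)\big).$$
We claim that $xE_*(G)y$ iff $(\psi\circ x)E_*(H)(\psi\circ y)$. By~\eqref{cosets}, each side implies that $x(n)Z=y(n)Z$ for large $n$, so we may assume this. Then $p_n(\tau\circ x)p_n(\tau\circ y)^{-1}$ is eventually equal to some $b\in G$. For large $n$, the second coordinate of $p_n(\psi\circ x)p_n(\psi\circ y)^{-1}$ is constant, and the first is $(q_n,b)M$, where $q_n=p_n(x)p_n(y)^{-1}$. If $q_n$ converges, so does $(q_n,b)M$. Conversely, if $(q_n,b)M$ converges, so does $q_nb^{-1}$.
\end{proof}

The norm in the next proof is modeled on James's tree space~\cite{James}.

\begin{lemma}\label{metab}
If $G$ has an open abelian normal subgroup $A$, then $E(G)$ is classifiable by a TSI Polish group of derived length at most $2$.
\end{lemma}

\begin{proof}
Write $A$ additively, and let $g\cdot a=gag^{-1}$. Fix a transversal $T$ for $A$ in $G$. Every $x\in G^\omega$ has a unique expression $x(j)=a(j)u(j)$ with $a\in A^\omega$ and $u\in T^\omega$, and
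$$p_n(x)=\Big(\sum_{j<n}p_j(u)\cdot a(j)\Big)p_n(u).$$
Let $x'$ correspond to $(a',u')$. If $u$ and $u'$ eventually agree, then $p_j(u)p_j(u')^{-1}$ is eventually constant. Together with~\eqref{cosets}, this shows that $xE_*(G)x'$ iff
\begin{equation}\label{twist}
u,u'\mbox{ eventually agree and }\sum_jp_j(u)\cdot(a(j)-a'(j))\mbox{ converges}.
\end{equation}

Give the countable set $T$ any abelian group structure, also written additively. The products $p_j(u)$ are still computed in $G$. Let $\Lambda\subseteq T^\omega$ be the countable discrete group of finitely supported sequences. For $w\in T^\omega$, let $w|j\in\Lambda$ agree with $w$ below $j$ and vanish elsewhere. For $f\in A^{\omega\times\Lambda}$, put
$$\|f\|=\sup\Big\{\Big\|\sum_{j=m}^np_j(w)\cdot f(j,\lambda+w|j)\Big\|:\lambda\in\Lambda,\ w\in T^\omega,\ m\leq n\Big\}.$$
This function is subadditive and lower semicontinuous for pointwise convergence, and $\sup_v\|f(v)\|\leq\|f\|\leq\sum_v\|f(v)\|$. So it defines a complete invariant metric, and the closure $N$ of the finitely supported functions is an abelian Polish group.

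The formula $(\lambda f)(j,\mu)=f(j,\mu-\lambda)$ defines an action of $\Lambda$ by isometric automorphisms. Hence $H=N\rtimes\Lambda$ is a TSI Polish group of derived length at most $2$. It acts continuously on $T^\omega\times A^{\omega\times\Lambda}$, with the product topology, by
$$(f,\lambda)(u,\xi)=(\lambda+u,\ f+\lambda\xi).$$
Let $\theta(x)=(u,\xi_x)$, where $\xi_x(j,u|j)=a(j)$ for all $j$ and $\xi_x$ vanishes elsewhere. We check that this Borel map is a reduction of $E_*(G)$.

The points $\theta(x)$ and $\theta(x')$ lie in one orbit iff $\lambda=u-u'$ belongs to $\Lambda$ and $\xi_x-\lambda\xi_{x'}\in N$. Suppose $\lambda\in\Lambda$. Let $f(j,u|j)=a(j)-a'(j)$, with $f$ vanishing elsewhere. Then $\xi_x-\lambda\xi_{x'}$ differs from $f$ at finitely many points. So it remains to show that $f\in N$ iff the series in~\eqref{twist} converges.

If $f\in N$, approximation of $f$ by finitely supported functions shows that the series is Cauchy. For the converse, fix $\mu\in\Lambda$ and $w\in T^\omega$. If $\mu+w|j=u|j$ holds for $j=i$ and for $j=n>i$, then $w$ and $u$ agree on $[i,n)$. Hence the set of $j$ for which it holds is an interval, and $p_j(w)p_j(u)^{-1}$ is constant on this interval. Consequently, the part of $f$ supported on $\{j\geq m\}\times\Lambda$ has norm at most
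$$\sup_{m\leq i\leq n}\Big\|\sum_{j=i}^np_j(u)\cdot(a(j)-a'(j))\Big\|.$$
If the series converges, this tends to $0$, and so $f\in N$.
\end{proof}

The last lemma of this section is the corner property of the cube groups of Host and Kra (see~\cite{HK} and~\cite[Appendix E]{GT}). We include the short proof. Let $I=\{0,\dots,k\}$. For an element $h$ of a group $H$ and a nonempty $\beta\subseteq I$, define $h^\beta:\mathcal P(I)\to H$ by $h^\beta(\alpha)=h$ if $\beta\subseteq\alpha$, and $h^\beta(\alpha)=1$ otherwise.

\begin{lemma}\label{cube}
Let $H$ be nilpotent of class at most $k$, and let $\kappa:\mathcal P(I)\to H$ be a pointwise product of finitely many maps of the form $h^{\{i\}}$. Then $\kappa(I)$ is a product of at most $C_k=2^{2^{k+1}}$ elements of the form $\kappa(\alpha)^{\pm1}$ with $\alpha\neq I$.
\end{lemma}

\begin{proof}
List the nonempty subsets of $I$ as $\beta_1,\dots,\beta_n=I$ in order of nondecreasing size. Let $R_i$ be the group generated by all $h^{\beta_j}$ with $j\geq i$ and $h\in\gamma_{|\beta_j|}(H)$. The identity
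$$h^{\beta}g^{\beta'}(h^\beta)^{-1}=[h,g]^{\beta\cup\beta'}g^{\beta'}$$
shows that $R_{i+1}$ is normal in $R_i$. Since $\kappa\in R_1$, we can write $\kappa=h_1^{\beta_1}\cdots h_n^{\beta_n}$ with $h_i\in\gamma_{|\beta_i|}(H)$.

Now $\kappa(\beta_i)$ is the product of some of $h_1,\dots,h_{i-1}$, followed by $h_i$. By induction, $h_i$ is a product of at most $2^{i-1}$ elements $\kappa(\beta_j)^{\pm1}$ with $j\leq i$. Finally, $h_n\in\gamma_{k+1}(H)=\{1\}$, so $\kappa(I)=h_1\cdots h_{n-1}$.
\end{proof}

\section{Rigid theorems}

The lemmas of this section share the following setting. Let $G$ be a Polish group, $H$ a TSI Polish group and $Y$ a Polish $H$-space, and assume that
$$E_*(G)\leq_BE^Y_H.$$
Let $d$ be any compatible right-invariant metric on $G$, and let $d_H\leq1$ be a compatible two-sided invariant metric on $H$. For $y,y'\in Y$, put
$$\rho(y,y')=\inf\{d_H(h,1):hy=y'\},$$
where $\inf\emptyset=1$. Then $\rho$ is an $H$-invariant pseudometric, and $\rho(hy,h'y)\leq d_H(h,h')$. In particular, every orbit is $\rho$-separable. The sets $\{\rho<r\}\subseteq Y^2$ are analytic.

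Fix a countable dense subgroup $D$ of $G$ and finite sets $1\in F_0\subseteq F_1\subseteq\cdots$ with union $D$. Let $P=\prod_jF_j$, and let $\one\in P$ be the constant sequence $1$. The {\it support} of $x\in P$ is $\{j:x(j)\neq1\}$. Let $S$ be the set of finitely supported elements of $P$, and put
$$P_m=\{x\in P:x(j)=1\mbox{ for all }j<m\},\qquad S_m=S\cap P_m.$$
The sets $P_m$ form a neighborhood base at $\one$. Elements of $P$ with disjoint supports are multiplied coordinatewise. For $s,s'\in S$, let $\bar s\in D$ be the eventual value of $p_n(s)$, and let
$$d_\infty(s,s')=\max_nd(p_n(s),p_n(s'))=\max_n\|p_n(s)p_n(s')^{-1}\|.$$

We begin by inserting fixed words between the coordinates, as in the construction of additive reductions in~\cite{farah,DZ}.

\begin{lemma}\label{good}
There is a continuous reduction $\theta:P\to Y$ of $E_*(G)|_P$ to $E_H^Y$ with the following property. Whenever $h\in H$ and $s,s'\in S$ are supported below $m$, the function
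$$z\mapsto\rho(h\theta(sz),\theta(s'z))$$
is continuous on $P_m$.
\end{lemma}

\begin{proof}
Give $D$ the discrete topology, and let $\theta_0:D^\omega\to Y$ be the restriction of a Borel reduction. For $x\in D^\omega$ and $u\in D^n$, let $x[u]$ result from replacing the first $n$ entries of $x$ by $u$. For $u,v\in D^n$ and $h\in H$, the function
$$f_{u,v,h}(x)=\rho(h\theta_0(x[u]),\theta_0(x[v]))$$
is Baire measurable, because analytic sets have the Baire property. So there is a dense $G_\delta$ set $X\subseteq D^\omega$ such that $\theta_0|_X$ is continuous, and $f_{u,v,h}|_X$ is continuous for all $u,v$ and all $h$ in a countable dense subset of $H$. Since $|f_{u,v,h}-f_{u,v,h'}|\leq d_H(h,h')$, the latter holds for all $h\in H$.

Write $X=\bigcap_jO_j$ with each $O_j$ dense and open. We recursively choose finite words $w_j$ over $D$ such that, for every $x\in P$, all infinite extensions of
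$$x(0)^\smallfrown w_0{}^\smallfrown\cdots{}^\smallfrown x(j)^\smallfrown w_j$$
lie in $O_j$. This is possible because only finitely many words can precede $w_j$, and we can treat them in turn. By appending one more letter, we also arrange that the product of the letters of $w_j$ is $1$.

Let $e(x)=x(0)^\smallfrown w_0{}^\smallfrown x(1)^\smallfrown w_1{}^\smallfrown\cdots\in X$. The sequence $p_n(e(x))p_n(e(y))^{-1}$ is obtained from $p_n(x)p_n(y)^{-1}$ by repeating each term finitely many times. Hence $\theta=\theta_0\circ e$ is a continuous reduction. Given $s,s'$ supported below $m$, there are words $u,v$ of equal length with $e(sz)=e(z)[u]$ and $e(s'z)=e(z)[v]$ for all $z\in P_m$. The function in the statement is then $f_{u,v,h}\circ e$.
\end{proof}

Fix such a $\theta$, and let $y_0=\theta(\one)$. Note that $\theta(s)\in Hy_0$ for every $s\in S$.

\begin{definition}
Let $\eta>0$. We call $(s,h)\in S\times H$ an {\it $\eta$-pair} if $\rho(hy_0,\theta(s))<\eta$. A {\it threshold} for this $\eta$-pair is a number $m$ such that $s$ is supported below $m$ and $\rho(h\theta(z),\theta(sz))<\eta$ for all $z\in P_m$.
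\end{definition}

By Lemma~\ref{good}, all sufficiently large numbers are thresholds for a given $\eta$-pair. Every number is a threshold for $(\one,1)$. The next lemma is our substitute for additivity.

\begin{lemma}\label{add}
\begin{enumerate}
\item[(1)] Let $(s_1,h_1),\dots,(s_n,h_n)$ be $\eta$-pairs with thresholds $m_1\leq\dots\leq m_n$, and suppose $s_{l+1}\in S_{m_l}$ for $l<n$. Then $(s_1\cdots s_n,h_1\cdots h_n)$ is an $n\eta$-pair.
\item[(2)] Let $s\in S$ and $\eta>0$. For all sufficiently large $m$ and all $z,z'\in P_m$,
$$|\rho(\theta(sz),\theta(sz'))-\rho(\theta(z),\theta(z'))|<\eta.$$
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $s_{l+1}\cdots s_n\in P_{m_l}$ and $\rho$ is invariant,
$$\rho\big(h_1\cdots h_l\,\theta(s_{l+1}\cdots s_n),\ h_1\cdots h_{l-1}\,\theta(s_l\cdots s_n)\big)<\eta$$
for $1\leq l\leq n$. Add these inequalities.

(2) Choose $h$ with $hy_0=\theta(s)$. Since $h$ is a $\rho$-isometry, any threshold for the $\eta/2$-pair $(s,h)$ works.
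\end{proof}

It is essential that the following estimates do not depend on the sizes of the supports.

\begin{lemma}\label{unif}
For every $\varepsilon>0$ there are $\delta>0$ and $m\in\omega$ such that, for all $s,s'\in S_m$,
\begin{enumerate}
\item[(1)] $d_\infty(s,s')<\delta$ implies $\rho(\theta(s),\theta(s'))<\varepsilon$;
\item[(2)] $\rho(\theta(s),\theta(s'))<\delta$ implies $d_\infty(s,s')<\varepsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to find $\delta$ and $m$ for each clause separately.

(1) Suppose that no $\delta,m$ work for $\varepsilon$. Let $d'$ be a complete compatible metric on $G$. We construct $0=m_0<m_1<\cdots$ and $s_n^0,s_n^1\in S$ supported in $[m_n,m_{n+1})$.

At stage $n$, let $T_n$ be the finite set of products $s_0^{i_0}\cdots s_{n-1}^{i_{n-1}}$, with $T_0=\{\one\}$. Choose $\delta>0$ such that
\begin{equation}\label{cauchy}
d'\big(\bar t\,g\,(\bar t')^{-1},\ \bar t\,(\bar t')^{-1}\big)<2^{-n}\qquad(t,t'\in T_n,\ \|g\|<\delta).
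\end{equation}
Choose $m\geq m_n$ as in Lemma~\ref{add}(2) for $\eta=\varepsilon/4$ and all $t\in T_n$. By assumption, there are $s_n^0,s_n^1\in S_m$ with $d_\infty(s_n^0,s_n^1)<\delta$ and $\rho(\theta(s_n^0),\theta(s_n^1))\geq\varepsilon$. By Lemma~\ref{good}, there is $m_{n+1}>m$ beyond both supports such that $\rho(\theta(s_n^0z),\theta(s_n^1z))>3\varepsilon/4$ for all $z\in P_{m_{n+1}}$. Then
\begin{equation}\label{far}
\rho(\theta(ts_n^0z),\theta(ts_n^1z))>\varepsilon/2\qquad(t\in T_n,\ z\in P_{m_{n+1}}).
\end{equation}

For $\alpha\in2^\omega$, let $x_\alpha=s_0^{\alpha(0)}s_1^{\alpha(1)}\cdots\in P$. Given $\alpha$ and $\beta$, put $q_j=p_j(x_\alpha)p_j(x_\beta)^{-1}$. By~\eqref{cauchy}, $d'(q_j,q_{m_n})<2^{-n}$ whenever $m_n\leq j\leq m_{n+1}$. So $(q_j)$ converges. Hence all the points $\theta(x_\alpha)$ lie in one orbit.

Cover this orbit by countably many open $\rho$-balls of radius $\varepsilon/4$. For one such ball $B$, the analytic set $\{\alpha:\theta(x_\alpha)\in B\}$ is nonmeager. It is therefore comeager in the cylinder given by some $\sigma\in2^n$. Flipping coordinate $n$ is a homeomorphism of this cylinder, so the set contains two points that differ exactly at $n$. This contradicts~\eqref{far}.

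(2) Suppose that no $\delta,m$ work for $\varepsilon$. So for all $\delta$ and $m$ there are $s,s'\in S_m$ with
\begin{equation}\label{bad}
\rho(\theta(s),\theta(s'))<\delta,\qquad d_\infty(s,s')\geq\varepsilon.
\end{equation}
We may also require $\bar s=1$. Indeed, let $z$ have the value $\bar s^{-1}$ at one sufficiently large coordinate and $1$ elsewhere. By Lemma~\ref{good}, $sz$ and $s'z$ still satisfy~\eqref{bad}.

We construct $0=m_0<m_1<\cdots$, sequences $t_n,t_n'\in S$ supported below $m_n$, and $h_n\in H$, such that $\bar t_n=1$ and $h_n\theta(t_n)=\theta(t'_n)$. Start with $t_0=t_0'=\one$ and $h_0=1$. At stage $n$, let $\delta=2^{-n}/3$. By Lemmas~\ref{good} and~\ref{add}(2), there is $m\geq m_n$ such that, for all $z,z'\in P_m$,
$$\rho(h_n\theta(t_nz),\theta(t_n'z))<\delta,\qquad\rho(\theta(t_n'z),\theta(t_n'z'))<\rho(\theta(z),\theta(z'))+\delta.$$
Take $s_n,s_n'\in S_m$ satisfying~\eqref{bad}, with $\bar s_n=1$. Put $t_{n+1}=t_ns_n$ and $t_{n+1}'=t_n's_n'$, and let $m_{n+1}>m$ lie beyond their supports. Then
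$$\rho(h_n\theta(t_{n+1}),\theta(t_{n+1}'))<3\delta=2^{-n}.$$
So we can choose $h_{n+1}$ as required, with $d_H(h_n,h_{n+1})<2^{-n}$.

Let $x=\lim_nt_n$, $x'=\lim_nt_n'$ and $h=\lim_nh_n$. By continuity, $h\theta(x)=\theta(x')$. Hence $q_j=p_j(x)p_j(x')^{-1}$ converges. But $\bar t_n=1$ gives
$$q_jq_{m_n}^{-1}=p_j(s_n)p_j(s_n')^{-1}\qquad(m_n\leq j\leq m_{n+1}).$$
For every $n$, one of these elements has norm at least $\varepsilon$, a contradiction.
\end{proof}

When the target relation has the form $E(H)$, the next lemma is due to Ding and Zheng~\cite[Theorem 1.2]{DZtsi}.

\begin{lemma}\label{tsi}
$G$ is TSI.
\end{lemma}

\begin{proof}
Given $\varepsilon>0$, take $\delta,m$ from Lemma~\ref{unif}. Apply that lemma again, to $\delta/2$, to get $\delta',m'$. Let $a,g\in D$ with $\|g\|<\delta'$. Let $s\in S_m$ consist of the single letter $a$, and let $z\in S_{m'}$ consist of the single letter $g$, placed at a much later coordinate. Then $\rho(\theta(z),y_0)<\delta/2$, so $\rho(\theta(sz),\theta(s))<\delta$ by Lemma~\ref{add}(2). Hence
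$$\|aga^{-1}\|\leq d_\infty(sz,s)<\varepsilon.$$
By density, $\|aga^{-1}\|\leq\varepsilon$ for all $a,g\in G$ with $\|g\|<\delta'$. Thus $G$ has a base of conjugation-invariant identity neighborhoods.
\end{proof}

From now on we take $d$ to be two-sided invariant.

\begin{lemma}\label{nil}
Suppose $H$ is nilpotent of class at most $k$, where $k\geq1$. For every $\varepsilon>0$ there is an identity neighborhood $U$ of $G$ such that $\|c\|\leq\varepsilon$ for all $c\in[U,{}_kG]$.
\end{lemma}

\begin{proof}
Take $\delta,m$ from Lemma~\ref{unif} for $\varepsilon$, and let $\eta=\delta/(5C_k)$. Take $\delta'$ and $m'\geq m$ from the same lemma for $\eta$. Let $U=\{u\in G:\|u\|<2^{-k}\delta'\}$. By density, it suffices to consider a finite product $c$ of commutators $[u,g_1,\dots,g_k]^{\pm1}$ with $u\in U\cap D$ and $g_1,\dots,g_k\in D$.

Expand each commutator as a word, without cancellation. Assign type $0$ to the letters $u^{\pm1}$ and type $i$ to the letters $g_i^{\pm1}$. Each commutator has $2^k$ letters of type $0$. We obtain a word $a_1\cdots a_n$ with value $c$, in which the $l$-th letter has a type $t(l)\in I=\{0,\dots,k\}$.

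Choose successively $s_l\in S_{m'}$, consisting of the single letter $a_l$, and $h_l\in H$ with $h_ly_0=\theta(s_l)$. Regard $(s_l,h_l)$ as an $\eta/n$-pair, and place each letter beyond thresholds for all earlier pairs. For $\alpha\subseteq I$, form the ordered products
$$s_\alpha=\prod_{t(l)\in\alpha}s_l,\qquad h_\alpha=\prod_{t(l)\in\alpha}h_l.$$
By Lemma~\ref{add}(1), each $(s_\alpha,h_\alpha)$ is an $\eta$-pair.

Put $\kappa(\alpha)=h_{\alpha\setminus\{0\}}^{-1}h_\alpha$ and $|h|=\rho(hy_0,y_0)$. The function $|\cdot|$ is subadditive, $|h^{-1}|=|h|$, and
$$|\kappa(\alpha)|=\rho(h_\alpha y_0,h_{\alpha\setminus\{0\}}y_0).$$
We claim that $|\kappa(\alpha)|<3\eta$ for $\alpha\neq I$. If $0\notin\alpha$, then $\kappa(\alpha)=1$. Otherwise some type $i\geq1$ is missing from $\alpha$. Deleting the letters of type $i$ makes each commutator equal to $1$. So completed commutators contribute nothing to the partial products of $s_\alpha$ or $s_{\alpha\setminus\{0\}}$. Within one commutator, these sequences differ by at most $2^k$ letters from $U$. Therefore $d_\infty(s_\alpha,s_{\alpha\setminus\{0\}})<\delta'$. By Lemma~\ref{unif}(1), $\rho(\theta(s_\alpha),\theta(s_{\alpha\setminus\{0\}}))<\eta$, and the claim follows.

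The map $\kappa$ is a pointwise product of maps $(h_l^{\pm1})^{\{t(l)\}}$. So Lemma~\ref{cube} gives $|\kappa(I)|\leq3C_k\eta$, and hence
$$\rho(\theta(s_I),\theta(s_{I\setminus\{0\}}))<(3C_k+2)\eta\leq\delta.$$
Since $\bar s_I=c$ and $\bar s_{I\setminus\{0\}}=1$, Lemma~\ref{unif}(2) yields $\|c\|<\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
(i)$\Rightarrow$(ii) follows from Lemmas~\ref{tsi} and~\ref{nil}.

(ii)$\Rightarrow$(iii). Choose conjugation-invariant identity neighborhoods $U_i$ such that $[U_i,{}_kG]$ has diameter at most $2^{-i}$. Let $N_i$ be the closure of this normal subgroup. The image of $U_i$ in $G/N_i$ lies in $Z_k(G/N_i)$, which is therefore open. By Lemma~\ref{center}, $E(G/N_i)\leq_BE(H_i)$ for a nilpotent TSI Polish group $H_i$ of class at most $k$. By Lemma~\ref{quot}, $E(G)\leq_B\prod_iE(H_i)$, and the latter relation is isomorphic to $E(\prod_iH_i)$.

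(iii)$\Rightarrow$(i). The TSI Polish group $c(H)$ is a subgroup of $H^\omega$, so it is nilpotent of class at most $k$.
\end{proof}

We turn to the derived series, which we descend one step at a time. If $s_l,s_l'\in S$ are supported in an interval $J_l$, where $J_1<\dots<J_n$, then invariance of $d$ gives
\begin{equation}\label{blocks}
d_\infty(s_1\cdots s_n,s_1'\cdots s_n')\leq\max_l\big(d(\bar s_1\cdots\bar s_{l-1},\bar s_1'\cdots\bar s_{l-1}')+d_\infty(s_l,s_l')\big).
\end{equation}

\begin{definition}
Let $i\in\omega$ and $r>0$. An element $g\in D$ is {\it $(i,r)$-realizable} if, for all $\eta>0$ and $m\in\omega$, there are $\eta$-pairs $(s,h)$ and $(s',h')$ with $s,s'\in S_m$ such that
$$\bar s=g,\qquad\bar s'=1,\qquad d_\infty(s,s')<r,\qquad h(h')^{-1}\in H^{(i)}.$$
\end{definition}

\begin{lemma}\label{solv}
Suppose $G$ is connected. For all $i\in\omega$ and $r>0$, the group $D^{(i)}$ is generated by $(i,r)$-realizable elements.
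\end{lemma}

\begin{proof}
Define $B_0(r)=\{g\in D:\|g\|<r\}$ and
$$B_{i+1}(r)=\{[v,u]:v\in B_i(r/2),\ u\in D^{(i)}\}.$$
We have $[v,u]^{-1}=v[v^{-1},u]v^{-1}$ and $\|[v,u]\|\leq2\|v\|$. By induction, $B_i(r)$ is symmetric, is invariant under conjugation by $D$, and consists of elements of norm less than $r$.

Moreover, $B_i(r)$ generates $D^{(i)}$. For $i=0$, the closure of $\langle B_0(r)\rangle$ is an open subgroup, so it is $G$. Thus every element of $D$ is within distance less than $r$ of $\langle B_0(r)\rangle$, and hence belongs to it. For the inductive step, the generators $B_i(r/2)$ of $D^{(i)}$ are central in $D^{(i)}$ modulo the normal subgroup $\langle B_{i+1}(r)\rangle\subseteq D^{(i+1)}$.

We now show by induction on $i$ that, for every $r$, each $g\in B_i(r)$ is $(i,r)$-realizable. For $i=0$, let $s$ consist of the single letter $g$ at a large coordinate, choose $h$ with $hy_0=\theta(s)$, and let $(s',h')=(\one,1)$.

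Let $g=[v,u]$ with $v\in B_i(r/2)$ and $u\in D^{(i)}$, and let $\eta,m$ be given. Increasing $m$ if necessary, choose $\delta$ such that Lemma~\ref{unif} holds with $\varepsilon=\eta/2$. Choose $r'>0$ with
$$2r'<\delta,\qquad2\|v\|+2r'<r.$$
Write $u=u_1\cdots u_n$ with $n\geq1$ and $u_j\in B_i(r')$. Put $w_j=u_1\cdots u_{j-1}$ and
$$a_j=w_jvw_j^{-1}\in B_i(r/2),\qquad b_j=w_ju_jw_j^{-1}\in B_i(r').$$
The identity $[v,ww']=[v,w]\,w[v,w']w^{-1}$ gives
\begin{equation}\label{partial}
[a_1,b_1]\cdots[a_j,b_j]=[v,u_1\cdots u_j]\qquad(j\leq n).
\end{equation}
These products have norm at most $2\|v\|$, and the last one is $g$.

Let $c_1,\dots,c_{4n}$ be the list $a_1,b_1,a_1^{-1},b_1^{-1},\dots,a_n,b_n,a_n^{-1},b_n^{-1}$. Let $K$ and $L$ be the sets of odd and even indices, respectively. By the induction hypothesis, $c_l$ is $(i,r/2)$-realizable for $l\in K$ and $(i,r')$-realizable for $l\in L$. Choose successively $\eta/(24n)$-pairs $(s_l,h_l)$ and $(s_l',h_l')$ witnessing this, supported beyond $m$ and beyond thresholds for all earlier pairs.

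For $J\subseteq\{1,\dots,4n\}$, let $(s_J,h_J)$ be the ordered product which uses $(s_l,h_l)$ for $l\in J$ and $(s_l',h_l')$ for $l\notin J$. By Lemma~\ref{add}(1), it is an $\eta/6$-pair. Put
$$q_l=(h_1'\cdots h_{l-1}')\,h_l(h_l')^{-1}\,(h_1'\cdots h_{l-1}')^{-1}\in H^{(i)},$$
and let $q_J=\prod_{l\in J}q_l$, in increasing order. Then $h_J=q_Jh_\emptyset$. We claim that
$$(s,h)=(s_{K\cup L},h_{K\cup L}),\qquad(s',h')=(s_K,q_Kh_L)$$
are the required $\eta$-pairs for $g$.

By~\eqref{partial}, $\bar s=g$, and clearly $\bar s'=1$. By~\eqref{blocks} and~\eqref{partial},
$$d_\infty(s,s')\leq2\|v\|+2r'<r.$$
The elements $q_l$ commute modulo $H^{(i+1)}$, so
$$h(h')^{-1}=q_{K\cup L}(q_Kq_L)^{-1}\in H^{(i+1)}.$$
It remains to see that $(s',h')$ is an $\eta$-pair. In $s_L$, each $b_j$ is cancelled by $b_j^{-1}$ before $b_{j+1}$ appears. Hence~\eqref{blocks} gives $d_\infty(s_L,s_\emptyset)\leq2r'<\delta$. It follows that $\rho(\theta(s_L),\theta(s_\emptyset))<\eta/2$, and so $\rho(h_Ly_0,h_\emptyset y_0)<5\eta/6$. Therefore
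$$\rho(q_Kh_Ly_0,\theta(s_K))\leq\rho(q_Kh_Ly_0,q_Kh_\emptyset y_0)+\rho(h_Ky_0,\theta(s_K))<\eta.$$
This completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
If $G$ is TSI of derived length at most $k$, then so is $c(G)$.

Conversely, suppose $E(G)\leq_BE_H^Y$, where $H$ is TSI and $H^{(k)}=\{1\}$. By Lemma~\ref{tsi}, $G$ is TSI. Let $g\in D$ be $(k,1)$-realizable. Given $\varepsilon>0$, take $\delta,m$ from Lemma~\ref{unif}, and take $\delta/2$-pairs $(s,h),(s',h')$ for $g$ with $s,s'\in S_m$. Then $h=h'$, so $\rho(\theta(s),\theta(s'))<\delta$. Thus $\|g\|\leq d_\infty(s,s')<\varepsilon$. Since $\varepsilon$ was arbitrary, $g=1$.

By Lemma~\ref{solv}, $D^{(k)}=\{1\}$. This condition is a group law and $D$ is dense, so $G^{(k)}=\{1\}$.
\end{proof}

\begin{corollary}\label{hier}
Let $k\geq1$.
\begin{enumerate}
\item[(1)] Some nilpotent TSI Polish group of class $k+1$ induces a Borel equivalence relation that is not classifiable by any nilpotent TSI Polish group of class at most $k$.
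\item[(2)] The same holds for solvable TSI Polish groups and derived length.
\item[(3)] $E({\rm SO}(3))$ is induced by a TSI Polish group, but is not classifiable by any solvable TSI Polish group.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $F$ be a finite group of nilpotency class $k+1$ for (1), or of derived length $k+1$ for (2). Let $G=L_0([0,1],F)$ be the group of measurable maps modulo null sets, where the distance between $f$ and $g$ is the measure of $\{f\neq g\}$. This is a path-connected TSI Polish group. The groups $F$, $G$ and $c(G)$ satisfy the same laws. So Theorem~\ref{B} gives (2), and it also gives (3).

For (1), let $U$ be a conjugation-invariant identity neighborhood of $G$. Modulo $[U,{}_kG]$, the set $U$ lies in the $k$-th center. Since $U$ generates $G$, we get $[U,{}_kG]=\gamma_{k+1}(G)\neq\{1\}$. Hence condition (ii) of Theorem~\ref{A} fails.
\end{proof}

For the next corollary we use three classical facts about a locally compact TSI Polish group $G$. Every identity neighborhood contains a closed normal subgroup $N$ such that $G/N$ is a Lie group~\cite[Theorem 3.6]{HMS}. The identity component of $G/N$ is the closure of the image of $G_0$~\cite[Theorem 7.12]{HR}. Finally, by the Freudenthal--Weil theorem, $G_0$ is the product of some $\R^n$ and a compact connected group (see~\cite{GM}).

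\begin{corollary}\label{lc}
Let $G$ be a locally compact TSI Polish group.
\begin{enumerate}
\item[(1)] $E(G)$ is classifiable by an abelian Polish group iff $G_0$ is central in $G$.
\item[(2)] $E(G)$ is classifiable by a solvable TSI Polish group iff $G_0$ is abelian. In that case derived length $2$ suffices.
\end{enumerate}
\end{corollary}

\begin{proof}
If $G_0$ is central, then every Lie quotient of $G$ has open center. If $G_0$ is abelian, then every Lie quotient has an open abelian normal subgroup. So sufficiency follows from Lemmas~\ref{quot}, \ref{center} and~\ref{metab}.

Every identity neighborhood $U$ generates an open subgroup, which contains $G_0$. If $U$ is conjugation-invariant, it follows that $[G_0,G]\subseteq[U,{}_1G]$. Thus Theorem~\ref{A} gives necessity in (1).

For necessity in (2), note that $E(G_0)\leq_BE(G)$, so $G_0$ is solvable by Theorem~\ref{B}. Compact connected solvable groups are abelian, and therefore $G_0$ is abelian.
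\end{proof}

We can now give the example announced in the introduction.

\begin{proof}[Proof of Theorem~\ref{C}]
The relation $E_\pm$ is induced by the action $(a,\epsilon)x=a+\epsilon x$ of $c(\R)\rtimes\{\pm1\}$ on $\R^\omega$. The balls about $0$ in $c(\R)$ are open and conjugation-invariant, so this group is TSI.

Let $G=\R\rtimes\{\pm1\}$ be the group of maps $t\mapsto\pm t+a$ on $\R$. For $x\in G^\omega$, define $\tilde x\in\R^\omega$ by
$$\tilde x(2n)=x(n)(0),\qquad\tilde x(2n+1)=x(n)(1).$$
If $x(n)y(n)^{-1}$ converges to the map $t\mapsto\epsilon t+a$, then its slope is eventually $\epsilon$, and $\tilde x-\epsilon\tilde y$ converges to $a$. Conversely, suppose $\tilde x-\epsilon\tilde y$ converges. Subtracting the terms with indices $2n$ and $2n+1$ shows that $x(n)y(n)^{-1}$ eventually has slope $\epsilon$. Its translation part is then $\tilde x(2n)-\epsilon\tilde y(2n)$, which converges. Hence $E(G)\leq_BE_\pm$.

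Let $\sigma\in G$ be a reflection. If $u$ is translation by $a$, then the commutator $[u,\sigma,\dots,\sigma]$ with $k$ copies of $\sigma$ is translation by $2^ka$. So $[U,{}_kG]$ contains all translations, for every identity neighborhood $U$ and every $k\geq1$. By Theorem~\ref{A}, no nilpotent TSI Polish group classifies $E(G)$, and hence none classifies $E_\pm$. This includes all abelian Polish groups.
\end{proof}

\begin{remark}
For $k\geq2$, the word ``TSI'' cannot be removed from Theorem~\ref{A}(i). Let $G=\R\rtimes\{\pm1\}$ as above. For $u\in\{\pm1\}^\omega$ and $e\in\R^\omega$, the series $\sum_jp_j(u)e(j)$ converges iff there are $b\in c_0$ and $c\in\ell_1$ with
$$e(j)=b(j)-u(j)b(j+1)+c(j)\qquad(j\in\omega).$$
One direction is telescoping. For the other, take $b(j)=p_j(u)\sum_{i\geq j}p_i(u)e(i)$ and $c=0$. Let $(b,c)\in c_0\times\ell_1$ and $v\in\bigoplus_\omega\Z$ act on $\Z^\omega\times\R^\omega$ by
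$$(b,c)(u,a)=\big(u,\ (a(j)+b(j)-u(j)b(j+1)+c(j))_j\big),$$
$$v(u,a)=(u+v,a).$$
This defines a continuous action of the Polish group $(c_0\times\ell_1)\rtimes\bigoplus_\omega\Z$, where $v(b,c)v^{-1}=(b,\ c+(v(j)b(j+1))_j)$. The group is nilpotent of class $2$, and by~\eqref{twist} it classifies $E_*(G)$. We do not know whether $E({\rm SO}(3))$ is classifiable by a solvable Polish group that is not TSI.
\end{remark}

\end{document}
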